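\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\CMSO}{\ensuremath{\mathsf{CMSO}_2}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\mim}{\mathsf{mim}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{A Courcelle-Type Theorem on Graphs of Bounded Mim-width, without a Decomposition}
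\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a property of vertex-colored graphs \emph{robust} if it is unaffected by deleting an edge from a large biclique with monochromatic sides. We prove that, for every robust property definable in \CMSO{} logic, a coloring of maximum weight with this property can be found in polynomial time on graphs of bounded mim-width. The algorithm is given no decomposition, and it does not compute one.

The theorem applies to every monadic second-order sentence that accesses the edges only through predicates for disjoint paths, degree thresholds and cycle parity. In particular, \textsc{Subset Odd Cycle Transversal} and problems with $t$-connectivity constraints are in \XP{} parameterized by mim-width, which settles two questions of Bergougnoux, Papadopoulos and Telle. Their algorithms for \textsc{Subset Feedback Vertex Set} and \textsc{Node Multiway Cut}, and the meta-theorem of Bergougnoux, Dreier and Jaffke, require a decomposition as input. We obtain polynomial time for all these problems without one.
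\end{abstract}

\section{Introduction}

Given a vertex-weighted graph and a set $S$ of vertices, \textsc{Subset Feedback Vertex Set} (SFVS) is the problem of hitting, at minimum cost, every cycle through $S$. In \textsc{Subset Odd Cycle Transversal} (SOCT) only the odd cycles through $S$ must be hit, and in \textsc{Node Multiway Cut} (NMC) the paths between distinct terminals. These problems, as well as network design problems such as finding a cheapest $2$-connected dominating set, can be written in counting monadic second-order logic (\CMSO). Courcelle's theorem~\cite{Courcelle90,CE12} solves all such problems on graphs of bounded tree-width.

This paper is concerned with mim-width~\cite{Vatshelle12}, which measures the cuts of a recursive decomposition by their largest induced matchings. It is bounded on classes of bounded clique-width, and also on interval graphs, permutation graphs and many other classes of unbounded clique-width~\cite{BV13}. Courcelle's theorem does not extend to it: \textsc{Clique} (see~\cite{BDJ23}) and \textsc{Hamiltonian Cycle}~\cite{BJ25} are \NP-hard for constant mim-width.

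Tractability has therefore been established one kind of constraint at a time. Given a decomposition of bounded mim-width, there are polynomial-time algorithms for locally checkable problems~\cite{BTV13}, for \textsc{Feedback Vertex Set}~\cite{JKT20}, and for connectivity and acyclicity constraints~\cite{BK19}. Bergougnoux, Dreier and Jaffke~\cite{BDJ23} unified these results in an existential logic called \textsf{A\&C DN}. Their framework leaves out SFVS and NMC, which Bergougnoux, Papadopoulos and Telle~\cite{BPT22} solved with a dedicated algorithm. The latter authors asked whether SOCT is in \XP{} parameterized by mim-width (see also~\cite{BJPP}), and whether one can handle $2$-connectivity and the block constraints of~\cite{BBKM19}.

All these algorithms need the decomposition as part of the input. In order to remove this assumption, \cite{BPT22} asks for an \XP{} approximation of mim-width and calls this the main open problem of the field. Computing mim-width has since been shown to be \NP-hard for constant width~\cite{BBD25}, even for width two~\cite{DLN25}, and no constant-factor approximation runs in polynomial time unless $\mathsf{P}=\NP$~\cite{Bonnet26}. Without a decomposition, the closest earlier result we know is a quasi-polynomial algorithm for \textsc{Independent Set}, by Bergougnoux, Korhonen and Razgon~\cite{BKR23}.

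\paragraph{Our results.}
We give one condition under which a \CMSO{} problem is tractable, and we show that a decomposition is then unnecessary. A solution is modeled as a coloring of the vertices with $q$ colors, for example ``kept'' and ``deleted''. A sentence on colored graphs is \emph{$k$-robust} if its truth value never changes when we delete one edge of a subgraph $K_{k,k}$ each of whose sides is monochromatic.

\begin{theorem}\label{thm:intro}
Let $k\geq 2$ and let $\varphi$ be a $k$-robust \CMSO{} sentence. Given an integer $w\geq1$ and an $n$-vertex graph of mim-width at most $w$, with a weight for each vertex and color, we can find a coloring of maximum weight that satisfies $\varphi$ in time $f(w)\cdot n^{O(w^{4k-2})}$. Here $f$ and the hidden constant depend only on $\varphi$ and $k$. No decomposition is given.
\end{theorem}

The full statement, Theorem~\ref{thm:main}, also allows lists, constraints on the sizes of the color classes, and several edge relations. The hardness results above show that robustness cannot simply be dropped. The exponent must depend on $w$ unless $\mathsf{FPT}=\mathsf{W}[1]$, as this is already so for \textsc{Feedback Vertex Set}~\cite{JKT20}.

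Robustness is usually easy to check, and it is preserved by negation and by quantification over vertices and vertex sets. In Section~\ref{sec:consequences} we use this to define a logic, with unrestricted quantifier alternation, in which every sentence is robust. We deduce the following.

\begin{corollary}\label{cor:intro}
For every fixed $w$, the following weighted problems are solvable in polynomial time on graphs of mim-width at most $w$, without a decomposition:
\begin{enumerate}[(a)]
\item SOCT, \textsc{Subset Even Cycle Transversal}, SFVS and NMC;
\item for fixed $t$ and $d$, finding a lightest set that induces a $t$-connected graph, contains given terminals, and has at least $d$ neighbors of every other vertex;
\item for fixed $t$ and a fixed \CMSO{} sentence $\psi$, finding a heaviest induced subgraph that satisfies $\psi$ and has no $K_{t,t}$ subgraph;
\item every problem defined by a fixed \textsf{A\&C DN} formula.
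\end{enumerate}
\end{corollary}

Items (a)--(c) answer the questions of~\cite{BPT22} on SOCT, $2$-connectivity and blocks of bounded size. On leaf powers and on $H$-graphs for fixed $H$, which have bounded mim-width~\cite{JKST19,FGR18}, we no longer need the leaf root or the $H$-representation assumed in~\cite{BPT22}. We stress that we do not approximate mim-width. We reach the algorithmic goal behind that problem by another route, and our exponents are larger than those known when a decomposition is given.

\paragraph{Our approach.}
Fix an optimal coloring and a cut of an unknown decomposition. Suppose that we have guessed a small set $Z$ of vertices and their colors. An edge that forms a $K_{k,k}$ together with vertices of $Z$ can be ignored. If this held for all edges across the cut that avoid $Z$, then $Z$ would behave like a separator. The difficulty is that whether an edge can be ignored depends on the colors of its ends, which we do not know. We would like to exclude the harmful colors, but we do not know on which side of the cut a vertex lies either.

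We exclude colors by \emph{tests} of the form ``no common neighbor of the set $D$ has color $b$''. A test does not refer to the cut. Our main lemma shows that boundedly many tests, all valid for the optimal coloring, suffice to make every edge across the cut ignorable under \emph{all} remaining choices of colors. The cut is then a union of connected components of a graph that we can compute from our guesses. This gives polynomially many subproblems, over which we run a dynamic program.

The same lemma shows that deleting edges from large bicliques, in a suitable order, turns any graph of bounded mim-width into a graph of bounded tree-width. This lets us compare partial solutions by their \CMSO{} types, even when they are dense. It extends the fact that $K_{t,t}$-subgraph-free graphs of bounded mim-width have bounded tree-width~\cite{BMPY25}.

Several ingredients are borrowed. We use the small neighborhood representatives of~\cite{BV13}, and we prune sets of partial solutions as in~\cite{BK19,BPT22}. Dynamic programming over the components left by guessed separators goes back to Bouchitt\'e and Todinca~\cite{BT01}. It was combined with \CMSO{} in~\cite{FTV15} and with supersets of separators in~\cite{ACPRT21}, for solutions of bounded tree-width. The greedy step of Lemma~\ref{lem:tests} is modeled on the packing and covering argument for subtrees of a tree~\cite{GL70}. The recursion of Lemma~\ref{lem:sparsify} is the tree-width approximation scheme of Robertson and Seymour~\cite{RS95}, and deleting edges from bicliques is in the spirit of their irrelevant vertex technique and of sparse connectivity certificates~\cite{NI92}.

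\section{Preliminaries}

We write $[q]=\{1,\dots,q\}$. The restriction of a function $c$ to a set $K$ is $c|_K$. The union of two functions with disjoint domains is $c\cup d$.

\paragraph{Graphs.}
For a set $X$ of vertices, $N(X)$ is the set of vertices with a neighbor in $X$. A vertex $v$ is \emph{complete} to a set $D$, or is a \emph{common neighbor} of $D$, if it is adjacent to every vertex of $D$. In this case $v\notin D$. For disjoint sets $A$ and $B$, the bipartite graph formed by the edges of a graph $H$ between them is $H[A,B]$.

\paragraph{Rooted Layouts and Mim-width.}
A \emph{rooted layout} of a graph $H$ is a rooted tree whose leaves are the vertices of $H$ and whose inner nodes have two children each. The set of leaves below a node $x$ is $V_x$. For $A\subseteq V(H)$, let $\mim(A)$ be the largest number of edges in an induced matching of $H[A,V(H)\setminus A]$. The mim-width of the layout is the maximum of $\mim(V_x)$ over its nodes, and the mim-width of $H$ is the minimum over all layouts. Restricting a layout to an induced subgraph does not increase its mim-width.

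\begin{lemma}[\cite{BV13}]\label{lem:rep}
Let $(A,B)$ be a bipartition of $V(H)$ with $\mim(A)\leq w$. Every $X\subseteq A$ has a subset $R$ such that $|R|\leq w$ and $N(R)\cap B=N(X)\cap B$.
\end{lemma}
\begin{proof}
Take an inclusion-minimal $R\subseteq X$ with $N(R)\cap B=N(X)\cap B$. Each vertex of $R$ has a neighbor in $B$ that has no other neighbor in $R$. These edges form an induced matching of $H[A,B]$.
\end{proof}

We call such a set $R$ a \emph{representative} of $X$ toward $B$.

\paragraph{Layers and Colors.}
To deal with graph powers, we allow several edge relations. A \emph{layered graph} $G=(V,E_1,\dots,E_p)$ consists of $p$ simple graphs on the same vertex set, called its \emph{layers}. Edges in different layers are distinct objects. We say that $G$ has mim-width at most $w$ if some rooted layout has mim-width at most $w$ in every layer. An ordinary graph has $p=1$.

A \emph{coloring} of a set $K\subseteq V$ is any function $c\colon K\to[q]$. Its \emph{size vector} is $(|c^{-1}(1)|,\dots,|c^{-1}(q)|)$. A \CMSO{} sentence on a colored layered graph $(G,c)$ may quantify over vertices, edges and sets of either. It may test equality, membership, incidence, the layer of an edge, the color of a vertex, and the size of a set modulo a constant. We study the following problem, where $n=|V|$.

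\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\textsc{$\varphi$-Coloring}\\[4pt]
\textbf{Input:} A layered graph $G$, lists $L(v)\subseteq[q]$, weights $\omega\colon V\times[q]\to\mathbb{Q}$, and a set $\cN\subseteq\{0,\dots,n\}^q$.\\
\textbf{Output:} A feasible coloring $c$ of $V$ that maximizes $\sum_v\omega(v,c(v))$, if one exists. A coloring is \emph{feasible} if $c(v)\in L(v)$ for all $v$, its size vector is in $\cN$, and $(G,c)\models\varphi$.
\end{minipage}}
\end{center}

Arithmetic operations on weights are counted as single steps. Fix an order of $V$. Of two colorings of the same set, the \emph{better} one is the heavier one, and ties are broken lexicographically. If $c$ is better than $c'$, then $c\cup d$ is better than $c'\cup d$ for every coloring $d$ of a disjoint set.

\paragraph{Robust Sentences.}
Let $k\geq2$. A \emph{biclique} of $(G,c)$ in layer $\ell$ is a pair $(P,Q)$ of disjoint sets of $k$ vertices each, such that $c$ is constant on $P$ and constant on $Q$, and $E_\ell$ contains all edges between $P$ and $Q$. The two colors may be equal. These $k^2$ edges of layer $\ell$ are said to be \emph{buried}.

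\begin{definition}[Robustness]
A sentence $\varphi$ is \emph{$k$-robust} if, for every colored layered graph $(G,c)$ and every buried edge $e$, we have $(G,c)\models\varphi$ if and only if $(G-e,c)\models\varphi$.
\end{definition}

A \emph{reduct} of $(G,c)$ is obtained by deleting edges one at a time, each being buried at the moment of its deletion. A $k$-robust sentence has the same truth value in $(G,c)$ and in all its reducts.

Let $Z\subseteq V$. An edge $uv\in E_\ell$ with $u,v\notin Z$ is \emph{$Z$-buried} if there are $P,Q\subseteq Z$ such that $(P\cup\{u\},Q\cup\{v\})$ is a biclique in layer $\ell$. This depends on $c$ only through the colors of $u$, $v$ and $Z$. All other edges of this biclique have an end in $Z$, so we get the following.

\begin{observation}\label{obs:delete}
Deleting any set of $Z$-buried edges yields a reduct.
\end{observation}

\paragraph{Types.}
A \emph{$t$-boundaried graph} is a colored layered graph with a sequence of $t$ distinct vertices, its boundary. Let $\Gamma$ and $\Delta$ be $t$-boundaried graphs whose boundaries are colored alike, and assume that $\Delta$ has no edge inside its boundary. Then $\Gamma\oplus\Delta$ is their disjoint union with the two boundaries identified. We use Courcelle's theorem in the following standard form.

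\begin{fact}[\cite{Courcelle90,CE12}]\label{fact:types}
For every \CMSO{} sentence $\varphi$ and every $t$, one can assign to each $t$-boundaried graph a \emph{type}, from a finite set computable from $\varphi$ and $t$, such that:
\begin{enumerate}[(1)]
\item if $\Gamma$ and $\Gamma'$ have the same type, then $\Gamma\oplus\Delta\models\varphi$ if and only if $\Gamma'\oplus\Delta\models\varphi$, for every $\Delta$ for which both are defined;
\item given a tree decomposition of $\Gamma$ of width $b$, we can compute the type of $\Gamma$, and decide whether $\Gamma\models\varphi$, in time $g(\varphi,t,b)\cdot|V(\Gamma)|^{O(1)}$ for a computable function $g$.
\end{enumerate}
\end{fact}

\section{A Meta-Algorithm for Robust Problems}

Throughout this section, $\varphi$ is a $k$-robust \CMSO{} sentence with $p$ layers and $q$ colors. We fix an instance of \textsc{$\varphi$-Coloring} and a rooted layout of its graph $G$ of mim-width at most $w$, where $w\geq1$. The layout is used only in the analysis. We set
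\[ s=pq^2(6w^2)^{2k-1}, \]
and we write $f$ for computable functions of $\varphi,p,q,k$ and $w$.

We start with the lemma on which everything rests. Think of $Y$ as a color class of an optimal solution. For each edge $uv$ across a cut, the lemma provides either a neighbor of $u$ in a small part of $Y$, or a short proof that $v\notin Y$. The set $Y$ may meet both sides of the cut.

\begin{lemma}\label{lem:tests}
Let $H$ be a graph of mim-width at most $w$, let $(A,B)$ be a bipartition of $V(H)$ with $\mim(A)\leq w$, and let $Y\subseteq V(H)$. There exist a set $Y'\subseteq Y$ of size at most $6w^2$ and a family $\cD$ of at most $4w^3$ subsets of $A$, each of size one or two, such that:
\begin{enumerate}[(1)]
\item no member of $\cD$ has a common neighbor in $Y$;
\item for every edge $uv$ with $u\in A$ and $v\in B$, either $u$ has a neighbor in $Y'$, or $v$ is complete to a member of $\cD$.
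\end{enumerate}
\end{lemma}
\begin{proof}
Take a rooted layout of $H$ of mim-width at most $w$. We build $Y'$ and $\cD$ by adding elements, and we maintain Condition~(1). An edge $uv$ with $u\in A$ and $v\in B$ is \emph{pending} as long as it violates Condition~(2).

Let $A_1$ be the set of vertices of $A$ with a neighbor in $Y$. We start with $Y'=\emptyset$, and we put in $\cD$ the singleton $\{r\}$ for each vertex $r$ of a representative of $A\setminus A_1$ toward $B$. From now on, every pending edge $uv$ has $u\in A_1$. For $u\in A_1$, let $Y_u=\{u\}\cup(N(u)\cap Y)$, and note that $|Y_u|\geq2$. For a node $x$ of the layout, let
\[ \In(x)=\{u\in A_1\mid Y_u\subseteq V_x\},\qquad \Out(x)=\{u\in A_1\mid Y_u\cap V_x=\emptyset\}. \]

To \emph{process} $x$, we do two things. First, we add to $Y'$ a representative of $Y\cap V_x$ toward $V(H)\setminus V_x$ and a representative of $Y\setminus V_x$ toward $V_x$. Second, we take representatives $R$ of $\In(x)$ and $R'$ of $\Out(x)$ toward $B$, and we add to $\cD$ all pairs $\{r,r'\}$ with $r\in R$ and $r'\in R'$. Such a pair has no common neighbor in $Y$, because $Y_r\cap Y_{r'}=\emptyset$. Processing $x$ adds at most $2w$ vertices and $w^2$ pairs. Afterwards, the following holds.
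\begin{enumerate}[(i)]
\item Every $u\in A_1\setminus(\In(x)\cup\Out(x))$ has a neighbor in $Y'$. Indeed, $Y_u$ meets both $V_x$ and its complement, so $u$ has a neighbor in $Y$ on the side opposite to its own.
\item Every $v\in B$ with a neighbor in $\In(x)$ and a neighbor in $\Out(x)$ is complete to a member of $\cD$.
\end{enumerate}

Call a node $x$ \emph{full} if there is a pending edge $uv$ such that $u\in\In(x)$ and $v$ has no neighbor in $\Out(x)$. If some edge is pending, then the root is full. No leaf is full, since $|Y_u|\geq2$ for all $u\in A_1$. While some edge is pending, we perform the following step. In step $i$, we choose a full node $x_i$ with no full child, and a pending edge $u_iv_i$ that witnesses that $x_i$ is full. Then we process $x_i$ and its two children.

We claim that every edge $uv$ that is pending after step $i$ has $u\in\Out(x_i)$. By~(i), the only other possibility is $u\in\In(x_i)$. In that case $Y_u$ meets $V_y$ for a child $y$ of $x_i$, and (i) applied to $y$ gives $u\in\In(y)$. The edge $uv$ was pending before step $i$, and $y$ was not full, so $v$ has a neighbor in $\Out(y)$. By~(ii) applied to $y$, the edge $uv$ is no longer pending. This contradiction proves the claim.

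Now let $i<j$. By the claim, $u_j\in\Out(x_i)$. Hence $v_i$ is not adjacent to $u_j$, by the choice of $u_iv_i$. Moreover, $v_j$ is not adjacent to $u_i$. Otherwise it would have neighbors in both $\In(x_i)$ and $\Out(x_i)$, and by~(ii) the edge $u_jv_j$ would not be pending after step $i$. Thus the edges $u_iv_i$ form an induced matching of $H[A,B]$, and there are at most $w$ steps. We conclude that $|Y'|\leq3w\cdot2w$ and $|\cD|\leq w+3w\cdot w^2\leq4w^3$.
\end{proof}

We now define the objects that the algorithm guesses. They make no reference to a cut.

\begin{definition}[Frames]
A \emph{test} is a triple $(\ell,b,D)$ with $\ell\in[p]$, $b\in[q]$, $D\subseteq V$ and $|D|\leq k+1$. A \emph{frame} is a triple $\sigma=(Z,\gamma,\cT)$, where $Z\subseteq V$, $\gamma$ is a coloring of $Z$, and $\cT$ is a set of tests. Its \emph{size} is $\max(|Z|,|\cT|)$.

A color $b$ is \emph{allowed} for $v\in V\setminus Z$ if $b\in L(v)$ and there is no test $(\ell,b,D)\in\cT$ such that $v$ is complete to $D$ in layer $\ell$. A coloring of a subset of $V\setminus Z$ is \emph{allowed} if it gives each vertex an allowed color. A coloring $c$ of $V$ \emph{respects} $\sigma$ if $c|_Z=\gamma$ and $c|_{V\setminus Z}$ is allowed.
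\end{definition}

\begin{definition}[Pieces]
Let $\sigma=(Z,\gamma,\cT)$ be a frame. Two vertices $u,v\in V\setminus Z$ are \emph{linked} if some edge $uv$, in some layer, fails to be $Z$-buried when $Z$ is colored by $\gamma$ and $u,v$ receive some allowed colors. The \emph{pieces} of $\sigma$ are the connected components of the graph on $V\setminus Z$ formed by the linked pairs.
\end{definition}

There are at most $f\cdot n^{O(ks)}$ frames of size at most $3s$, and the pieces of each can be computed in time $f\cdot n^{O(1)}$. A frame $(Z',\gamma',\cT')$ \emph{extends} $(Z,\gamma,\cT)$ if $Z\subseteq Z'$, $\gamma'|_Z=\gamma$ and $\cT\subseteq\cT'$. Extending a frame can only remove allowed colors and bury more edges, which gives the next observation.

\begin{observation}\label{obs:refine}
If $\rho$ extends $\sigma$, then every piece of $\rho$ is contained in a piece of $\sigma$.
\end{observation}

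The following lemma says that frames recover the cuts of the unknown layout.

\begin{lemma}\label{lem:separation}
Let $c$ be a coloring of $V$ with $c(v)\in L(v)$ for all $v$, and let $x$ be a node of the layout. There is a frame $\sigma$ of size at most $s$ such that $c$ respects $\sigma$ and every piece of $\sigma$ is contained in $V_x$ or disjoint from $V_x$.
\end{lemma}
\begin{proof}
Let $A=V_x$ and $B=V\setminus V_x$. For each $(\ell,a,b)\in[p]\times[q]^2$, we grow a rooted tree and create some tests. All adjacencies below refer to layer $\ell$. Each node of the tree is a pair $(P,Q)$ of disjoint sets such that $P\subseteq c^{-1}(a)$, $Q\subseteq c^{-1}(b)$, and every vertex of $P$ is complete to $Q$. The root is $(\emptyset,\emptyset)$. A node with $|P|=|Q|=k-1$ is \emph{final}, and any other node is expanded as follows.
\begin{itemize}
\item Suppose $|Q|<k-1$. Let $Y$ be the set of vertices of $c^{-1}(b)\setminus Q$ that are complete to $P$. Apply Lemma~\ref{lem:tests} to layer $\ell$, the bipartition $(A,B)$ and $Y$, and let $Y',\cD$ be the result. Create the child $(P,Q\cup\{y\})$ for each $y\in Y'$, and the test $(\ell,b,D\cup P)$ for each $D\in\cD$.
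\item Suppose $|Q|=k-1$ and $|P|<k-1$. Let $Y$ be the set of vertices of $c^{-1}(a)\setminus P$ that are complete to $Q$. Apply Lemma~\ref{lem:tests} to layer $\ell$, the bipartition $(B,A)$ and $Y$. Create the child $(P\cup\{y\},Q)$ for each $y\in Y'$, and the test $(\ell,a,D\cup Q)$ for each $D\in\cD$.
\end{itemize}
Let $Z$ consist of all vertices that occur in a node of one of these trees. Let $\cT$ be the set of all created tests, and let $\sigma=(Z,c|_Z,\cT)$.

Put $\beta=6w^2$. Each tree has at most $1+\beta+\dots+\beta^{2k-3}\leq2\beta^{2k-3}$ expanded nodes. Each of them contributes at most $\beta$ vertices and $4w^3$ tests. As $2\beta\leq\beta^2$ and $8w^3\leq\beta^2$, the size of $\sigma$ is at most $pq^2\beta^{2k-1}=s$.

Next we show that $c$ respects $\sigma$. Consider a test $(\ell,b,D\cup P)$ created in the first case, and suppose that some $v\notin Z$ with $c(v)=b$ is complete to $D\cup P$. Since $Q\subseteq Z$, the vertex $v$ belongs to $Y$. It is a common neighbor of $D$, contrary to Lemma~\ref{lem:tests}(1). The second case is symmetric.

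Finally, let $uv\in E_\ell$ with $u\in A\setminus Z$ and $v\in B\setminus Z$. Let $a$ be any color allowed for $u$, and $b$ any color allowed for $v$. Say that a node $(P,Q)$ of the tree of $(\ell,a,b)$ is \emph{reached} if $u$ is complete to $Q$ and $v$ is complete to $P$. The root is reached. Suppose that a node $(P,Q)$ expanded by the first case is reached. Since $b$ is allowed for $v$ and $v$ is complete to $P$, the vertex $v$ is complete to no member of $\cD$. By Lemma~\ref{lem:tests}(2), $u$ has a neighbor $y\in Y'$, so the child $(P,Q\cup\{y\})$ is reached. The second case is symmetric. Hence some final node $(P,Q)$ is reached, and $(P\cup\{u\},Q\cup\{v\})$ is a biclique when $u$ and $v$ are colored $a$ and $b$. It follows that no vertex of $A\setminus Z$ is linked to a vertex of $B\setminus Z$.
\end{proof}

To compare partial solutions we need their types, and Fact~\ref{fact:types} computes types only for bounded tree-width. The next lemma closes this gap.

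\begin{lemma}\label{lem:sparsify}
There is a deterministic algorithm that, given $W\subseteq U\subseteq V$ with $|W|\leq3s+2$ and a coloring $c$ of $U$, computes in time $f\cdot n^{O(s)}$:
\begin{itemize}
\item a reduct of $(G[U],c)$ that keeps all edges with both ends in $W$, and
\item a tree decomposition of this reduct of width at most $4s+2$, with a bag that contains $W$.
\end{itemize}
\end{lemma}
\begin{proof}
If $|U|\leq3s+3$, we delete nothing and use a single bag. Otherwise, we extend $W$ to a set $W'\subseteq U$ of size $3s+3$. We look for a bipartition $(A,B)$ of $U$ and a set $Z\subseteq U$ of size at most $s$ such that
\begin{enumerate}[(1)]
\item $|A\cap W'|\leq2s+2$ and $|B\cap W'|\leq2s+2$, and
\item every edge between $A\setminus Z$ and $B\setminus Z$ is $Z$-buried in $(G[U],c)$.
\end{enumerate}
These sets exist. Restrict the layout to $U$, and let $x$ be a lowest node with $|V_x\cap W'|\geq s+1$. Then $|V_x\cap W'|\leq2s$, so $A=V_x$ satisfies~(1). Lemma~\ref{lem:separation}, applied to $G[U]$ with the lists $\{c(v)\}$, gives a set $Z$ that satisfies~(2).

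To find such sets, we try every $Z$ and every bipartition of $W'$ that satisfies~(1). We compute the components of the graph on $U\setminus Z$ formed by the edges that are not $Z$-buried. The bipartition of $W'$ extends to one of $U$ satisfying~(2) exactly when no component meets both of its parts.

We delete the edges between $A\setminus Z$ and $B\setminus Z$, except those with both ends in $W'$. By Observation~\ref{obs:delete} this gives a reduct, and it leaves $G[A\cup Z]$ and $G[B\cup Z]$ intact. We then recurse on
\[ (U_1,W_1)=(A\cup Z,\,(A\cap W')\cup Z)\quad\text{and}\quad(U_2,W_2)=(B\cup Z,\,(B\cap W')\cup Z). \]
Both $W_1$ and $W_2$ have size at most $3s+2$. The graphs $G[U_1]$ and $G[U_2]$ share only the edges inside $Z$, which neither call deletes. So the two sequences of deletions can be carried out one after the other, and the result is a reduct of $(G[U],c)$. No edge inside $W'$ is deleted. We obtain a tree decomposition by joining a new bag $W'\cup Z$, of size at most $4s+3$, to a bag containing $W_1$ and to a bag containing $W_2$.

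The sets $U_1\setminus W_1$ and $U_2\setminus W_2$ are disjoint subsets of $U\setminus W'$, which is smaller than $U\setminus W$. Hence there are at most $2|U\setminus W|+1$ calls in total.
\end{proof}

\begin{definition}[Signatures]
Let $\sigma=(Z,\gamma,\cT)$ be a frame of size at most $3s$, let $K$ be a union of pieces of $\sigma$, and let $c$ be a coloring of $K$. Run Lemma~\ref{lem:sparsify} on $U=K\cup Z$, $W=Z$ and $c\cup\gamma$. Let $\Gamma_c$ be the resulting reduct, with boundary $Z$ in the fixed order of $V$. The \emph{signature} of $c$ consists of the size vector of $c$ and the type of $\Gamma_c$.

For a set $\cA$ of colorings of $K$, the set $\reduce(\sigma,K,\cA)$ contains, for each signature, the best allowed member of $\cA$ with this signature, if there is one.
\end{definition}

The set $\reduce(\sigma,K,\cA)$ has at most $f\cdot n^q$ members, and it can be computed in time $|\cA|\cdot f\cdot n^{O(s)}$. We now show that it never loses the optimum.

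\begin{lemma}\label{lem:reduce}
Let $c^*$ be the best feasible coloring. Let $\sigma$ be a frame of size at most $3s$ that $c^*$ respects, and let $K$ be a union of pieces of $\sigma$. If $\cA$ is a set of colorings of $K$ that contains $c^*|_K$, then $\reduce(\sigma,K,\cA)$ contains $c^*|_K$.
\end{lemma}
\begin{proof}
Write $\sigma=(Z,\gamma,\cT)$, $c_1=c^*|_K$ and $d=c^*|_{V\setminus K}$. The coloring $c_1$ is allowed. Let $c_2$ be any allowed coloring of $K$ with the same signature. It suffices to show that $c_2\cup d$ is feasible, because $c_2$ then cannot be better than $c_1$. The lists are respected and the size vector is unchanged, so it remains to check $\varphi$.

Let $\Delta$ be the graph $G[V\setminus K]$ without the edges inside $Z$, colored by $d$, with boundary $Z$. Let $i\in\{1,2\}$. An edge between $K$ and $V\setminus(K\cup Z)$ joins two different pieces, and $c_i\cup d$ gives allowed colors to its ends. Hence it is $Z$-buried in $(G,c_i\cup d)$. By Observation~\ref{obs:delete}, deleting all these edges gives a reduct, namely $(G[K\cup Z],c_i\cup\gamma)\oplus\Delta$.

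An edge that is buried in a subgraph is buried in the whole graph. We may therefore continue with the deletions that produced $\Gamma_{c_i}$. Thus $\Gamma_{c_i}\oplus\Delta$ is a reduct of $(G,c_i\cup d)$, and $\varphi$ has the same truth value in both. As $\Gamma_{c_1}$ and $\Gamma_{c_2}$ have the same type and $(G,c_1\cup d)\models\varphi$, Fact~\ref{fact:types} gives $(G,c_2\cup d)\models\varphi$.
\end{proof}

We can now prove the main theorem, of which Theorem~\ref{thm:intro} is a special case. For sets $\cA$ and $\cB$ of colorings of two disjoint sets, let $\cA\otimes\cB=\{c\cup d\mid c\in\cA,\ d\in\cB\}$.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $k\geq2$, a $k$-robust \CMSO{} sentence $\varphi$ with $p$ layers and $q$ colors, an integer $w\geq1$, and an instance of \textsc{$\varphi$-Coloring} whose graph has mim-width at most $w$, solves this instance in time
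\[ f(\varphi,p,q,k,w)\cdot n^{O(ks)},\qquad\text{where } s=pq^2(6w^2)^{2k-1} \]
and $f$ is computable.
\end{theorem}
\begin{proof}
We may assume that $n\geq2$. Let $\sigma_0$ be the frame with no vertices and no tests. The \emph{regions} of a frame are its pieces, and in addition $V$ is a region of $\sigma_0$. Each region is thus a union of pieces.

For every frame $\sigma$ of size at most $s$ and every region $K$ of $\sigma$, the algorithm keeps a set $\tab[\sigma,K]$ of colorings of $K$, which is initially empty. The \emph{pool} consists of the colorings in all these sets, together with all colorings of single vertices.

The algorithm runs for $n$ rounds. In each round it considers every such pair $(\sigma,K)$ and every frame $\rho=(Z,\gamma,\cT)$ of size at most $3s$ that extends $\sigma$, and does the following.
\begin{enumerate}
\item Let $J_1,\dots,J_m$ be the pieces of $\rho$ contained in $K$. By Observation~\ref{obs:refine}, they partition $K\setminus Z$. Let $\cB_i$ be the set of restrictions to $J_i$ of the colorings in the pool whose domain contains $J_i$.
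\item Let $\cA_0$ consist of the empty coloring. For $i=1,\dots,m$, compute
\[ \cA_i=\reduce(\rho,\,J_1\cup\dots\cup J_i,\,\cA_{i-1}\otimes\cB_i). \]
\item Replace $\tab[\sigma,K]$ by $\reduce\bigl(\sigma,\,K,\,\tab[\sigma,K]\cup(\cA_m\otimes\{\gamma|_{K\cap Z}\})\bigr)$.
\end{enumerate}
At the end it outputs the best feasible member of $\tab[\sigma_0,V]$, or reports that no feasible coloring exists if there is no such member. Feasibility is checked with Lemma~\ref{lem:sparsify} and Fact~\ref{fact:types}.

\medskip

The algorithm outputs only feasible colorings. So assume that a feasible coloring exists, and let $c^*$ be the best one. For each node $x$ of the layout other than the root, let $\sigma_x$ be the frame that Lemma~\ref{lem:separation} gives for $c^*$ and $x$. For the root, let $\sigma_x=\sigma_0$. We prove the following statement by induction on the height $h$ of $x$.
\begin{quote}
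For every region $K\subseteq V_x$ of $\sigma_x$, the coloring $c^*|_K$ is in the pool from the end of round $h$ onward. If $h\geq1$, it is in $\tab[\sigma_x,K]$.
\end{quote}
If $h=0$, then $K$ is a single vertex and the statement is clear. Let $h\geq1$, and let $y$ and $z$ be the children of $x$. The colorings in $\sigma_x$, $\sigma_y$ and $\sigma_z$ all agree with $c^*$. Their union is therefore a frame $\rho$ of size at most $3s$ that extends all three, and $c^*$ respects $\rho$. Consider the iteration of round $h$ for $\sigma_x$, $K$ and $\rho$.

Each $J_i$ is a nonempty subset of $V_x$, so it meets $V_y$ or $V_z$, say $V_y$. By Observation~\ref{obs:refine}, $J_i$ is contained in a piece $K'$ of $\sigma_y$. This piece meets $V_y$, so $K'\subseteq V_y$ by the choice of $\sigma_y$. By induction $c^*|_{K'}$ is in the pool, and hence $c^*|_{J_i}\in\cB_i$.

By Lemma~\ref{lem:reduce} and induction on $i$, the set $\cA_i$ contains the restriction of $c^*$ to $J_1\cup\dots\cup J_i$. Step~3 therefore offers $c^*|_K$ to $\tab[\sigma_x,K]$. By Lemma~\ref{lem:reduce} again, it is kept in this update and in all later ones. This proves the statement. The root has height less than $n$, so $c^*\in\tab[\sigma_0,V]$ at the end.

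\medskip

It remains to bound the running time. There are at most $f\cdot n^{O(ks)}$ frames of size at most $3s$, and each has at most $n+1$ regions. Each set $\tab[\sigma,K]$ and each $\cA_i$ has at most $f\cdot n^q$ members, where $q\leq s$. Thus the size of the pool, the number of calls to $\reduce$ and the time for each call are all at most $f\cdot n^{O(ks)}$.
\end{proof}

\subsection{Algorithmic consequences}\label{sec:consequences}

We now describe a large supply of robust sentences. The definition of robustness extends to formulas with free variables for vertices and vertex sets: we require the truth value to be unchanged under every assignment. Deleting an edge does not change the range of these variables. Hence $k$-robust formulas are closed under Boolean connectives and under quantification over vertices and vertex sets. A $k$-robust formula is also $(k+1)$-robust.

A \emph{pattern} is a set $\Pi\subseteq[p]\times[q]^2$ that is symmetric in the last two coordinates. Given $(G,c)$, let $G_\Pi$ be the simple graph on $V$ in which $u$ and $v$ are adjacent if $uv\in E_\ell$ and $(\ell,c(u),c(v))\in\Pi$ for some $\ell$. For instance, $G_\Pi$ can be the subgraph induced by some color classes, or the bipartite graph between two of them, plus isolated vertices. Consider the following predicates, all definable in \CMSO.
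\begin{itemize}
\item $\mathsf{deg}^d_{\ell,C}(x)$: in layer $\ell$, the vertex $x$ has at least $d$ neighbors with a color in $C\subseteq[q]$.
\item $\mathsf{paths}^j_\Pi(x_1,y_1,\dots,x_j,y_j)$: there are $j$ paths in $G_\Pi$, the $i$-th from $x_i$ to $y_i$, such that no inner vertex of one of them lies on another. A path may be a single vertex.
\item $\mathsf{odd}_\Pi(x)$ and $\mathsf{even}_\Pi(x)$: the vertex $x$ lies on an odd, respectively even, cycle of $G_\Pi$.
\end{itemize}
Disjoint-paths predicates were added to first-order logic in~\cite{SSV22}.

\begin{lemma}\label{lem:atoms}
For $d,j\geq1$, the predicate $\mathsf{deg}^d_{\ell,C}$ is $(d+1)$-robust and $\mathsf{paths}^j_\Pi$ is $(3j+1)$-robust. The predicates $\mathsf{odd}_\Pi$ and $\mathsf{even}_\Pi$ are $7$-robust.
\end{lemma}
\begin{proof}
Adding an edge cannot make any of these predicates false. So we only show that a true predicate stays true when we delete an edge $uv$ of a biclique $(P,Q)$ with sides of size $k$. For $\mathsf{deg}$, the vertex $u$ keeps $k-1$ neighbors of color $c(v)$ in the layer of the biclique, and symmetrically for $v$.

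For the other predicates, we may assume that the deletion changes $G_\Pi$. Then $G_\Pi$ contains the complete bipartite graph $F$ with sides $P$ and $Q$. Two distinct vertices of $F$ can be joined in $F$ through one extra vertex if they are on the same side, and through one extra vertex of each side otherwise. If the extra vertices are not in $\{u,v\}$, this path avoids the edge $uv$.

Consider $j$ paths that witness $\mathsf{paths}^j_\Pi$. On each path that meets $F$, mark its first and its last vertex in $F$. As $k=3j+1$, each side of $F$ has at least $j$ unmarked vertices outside $\{u,v\}$. On each path with two marked vertices, replace the subpath between them by a path in $F$ through such vertices, using different ones for different paths. The new paths witness the predicate and avoid $uv$.

Now let $C$ be a cycle through $x$ that uses $uv$, and let $k=7$. Cutting $C$ at its vertices in $F$ splits it into paths, which we call \emph{ears}. One ear is the edge $uv$. Call an ear \emph{skew} if its length and the distance between its ends in $F$ have different parities. Since $F$ is bipartite, any cycle made of ears and paths of $F$ has the parity of its number of skew ears.

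Choose an ear $C_1\neq uv$ that contains $x$. This is possible because a vertex of $C$ in $F$ lies on two ears. If the other ears include an even number of skew ones, we close $C_1$ into a cycle by a path in $F$. Otherwise, we pick a skew ear $C_2\neq C_1$. It is not $uv$, so $C_1$ and $C_2$ share at most one end, and we close $C_1\cup C_2$ into a cycle by one or two paths in $F$. Each side of $F$ has at least $7-4-1=2$ vertices other than $u$, $v$ and the ends of the chosen ears, and we route the new paths through these. In both cases, the new cycle contains $x$, avoids $uv$, and has the parity of $C$.
\end{proof}

Let \emph{path logic} be counting monadic second-order logic over vertices and vertex sets in which these predicates replace adjacency. By Lemma~\ref{lem:atoms}, each of its sentences is $k$-robust for a value of $k$ that can be read off the sentence. Theorem~\ref{thm:main} gives the following.

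\begin{theorem}\label{thm:logic}
For every sentence $\varphi$ of path logic and every $w$, \textsc{$\varphi$-Coloring} is solvable in polynomial time on layered graphs of mim-width at most $w$, without a decomposition.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Minimization problems are handled by negating the weights.

(a) Use color $1$ for deleted vertices, color $2$ for kept vertices outside $S$, and color $3$ for kept vertices in $S$. The lists enforce this meaning. Let $\Pi$ contain the pairs of colors from $\{2,3\}$. For SOCT, we require that no vertex of color $3$ satisfies $\mathsf{odd}_\Pi$. For the even version we use $\mathsf{even}_\Pi$, and for SFVS we use both. For NMC, let $S$ be the set of terminals, and require that no two distinct vertices of color $3$ satisfy $\mathsf{paths}^1_\Pi$.

(b) Let the solution $X$ be a color class, and let $\Pi$ select the edges inside $X$. The graph $G[X]$ is $t$-connected if and only if $|X|>t$ and
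\[ \mathsf{paths}^t_\Pi(x,y,z_1,z_1,\dots,z_{t-1},z_{t-1}) \]
holds for all distinct $x,y,z_1,\dots,z_{t-1}\in X$. Terminals are enforced by lists, and domination by $\mathsf{deg}$.

(c) The sentence ``$G[X]$ satisfies $\psi$ and has no $K_{t,t}$ subgraph'' is $(t+1)$-robust. Indeed, deleting a buried edge with an end outside $X$ does not change $G[X]$. If both ends are in $X$, then $G[X]$ contains $K_{t,t}$ before and after the deletion. Theorem~\ref{thm:main} applies. This case includes the problems of~\cite{BBKM19}, in which every block, or every component, must belong to a fixed finite family of graphs.

(d) An \textsf{A\&C DN} formula~\cite{BDJ23} is existential. Its terms are built from set variables and given sets by Boolean operations and by operators $N^r_d$, where $N^r_d(U)$ is the set of vertices at distance between $1$ and $r$ from at least $d$ vertices of $U$. It may compare terms, bound their sizes, and require them to induce connected or acyclic subgraphs. Vertex variables can be treated as singleton sets.

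Take one layer for $G$ and one layer $G^r$ for each radius $r$ in the formula. A layout of mim-width $w$ for $G$ has mim-width at most $2w$ for every power of $G$~\cite{JKST19}. Let the color of a vertex record its membership in every term and subterm, with the given sets enforced by lists. Path logic can state that these colors are consistent, using $\mathsf{deg}$ for the operators $N^r_d$. It can also express comparisons, connectivity and acyclicity. We try all truth values for the size bounds, and we enforce each choice through $\cN$. Theorem~\ref{thm:logic} then applies.
\end{proof}

\section{Conclusion}

On graphs of bounded mim-width, every \CMSO{} problem that is indifferent to single edges of large bicliques is solvable in polynomial time, and no decomposition is needed. Two facts explain this. Up to such edges, the graphs have bounded tree-width. Moreover, once a solution is fixed, boundedly many guesses expose each cut of a good decomposition as a union of computable pieces.

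Our exponent $O(w^{4k-2})$ is far from the $O(w)$ that is known for \textsf{A\&C DN} when a decomposition is given~\cite{BDJ23}, and $f$ inherits the non-elementary growth of Courcelle's theorem. Can every sentence of path logic be handled in time $f(w)\cdot n^{O(w)}$ without a decomposition? Robustness is also only a sufficient condition, and it would be interesting to know exactly which \CMSO{} problems are tractable for bounded mim-width. A natural next case is reachability in digraphs, where an arc of a large one-way biclique need not be redundant.

\end{document}
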